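\documentclass[12pt,reqno]{amsart}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\newcommand*{\bbr}{\mathbb{R}}
\newcommand*{\bbs}{\mathbb{S}}
\newcommand*{\bbt}{\mathbb{T}}
\newcommand*{\bbz}{\mathbb{Z}}
\newcommand*{\calm}{\mathcal{M}}
\newcommand*{\di}{\mathrm{d}}
\newcommand*{\spin}{\mathrm{Spin}}
\DeclareMathOperator{\ks}{ks}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\id}{Id}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{prob}[thm]{Problem}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title[Scalar curvature and transverse regularity]{Positive scalar curvature on foliations:\\ transverse regularity}
\author{Claude}
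\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that positive leafwise scalar curvature does not imply positive scalar curvature for continuous foliations. In every dimension at least seven there is a closed smooth spin manifold, continuously foliated by round $3$-spheres, which is not even homeomorphic to a manifold of positive scalar curvature. We also locate the regularity threshold in Zhang's vanishing theorem for the $\alpha$-invariant: it holds for transversally $C^1$ foliations, and it fails for transversally Lipschitz ones. Finally, the foliated long neck estimate fails once the leafwise metric may jump across compact leaves.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Leafwise and ambient scalar curvature}
By the theorems of Lichnerowicz and Hitchin \cite{hi74}, the invariant $\alpha(M)\in KO_m(\mathrm{pt})$ of a closed spin $m$-manifold vanishes in the presence of positive scalar curvature. Connes \cite{connes} discovered that curvature along the leaves of a smooth spin foliation already controls the $\widehat A$-genus. Zhang \cite{zhang17} proved that $\alpha(M)=0$ if $M$ is spin and has a smooth foliation of positive leafwise scalar curvature. Su--Wang--Zhang \cite{swz22} and Chen--Su \cite{cs26} obtained quantitative versions, among them the foliated form of Cecchini's long neck estimate \cite{ce20}, which had been conjectured by Gromov \cite{g23}. These results are evidence for a positive answer to the following longstanding question.

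\begin{prob}[{\cite[Rem.~0.3]{zhang17}; cf.\ \cite[Rem.~C14]{ms88}}]\label{prob}
Suppose a closed manifold has a foliation of positive leafwise scalar curvature. Does it have a Riemannian metric of positive scalar curvature?
\end{prob}

The leafwise curvature involves no transverse derivative, and Moore and Schochet \cite{ms88} work with foliations that are only continuous in the transverse direction. On the other hand, all the foliated theorems above use the Connes fibration, which is built from the derivative of the holonomy. We show that transverse regularity is needed for the conclusions themselves. We begin with the definitions.

Let $M$ be a manifold of dimension $m=q+k$. A \emph{continuous foliation} $F$ of rank $q$ is given by an atlas of open embeddings
\begin{equation}
\Psi\colon O\times T\to M,\qquad O\subseteq\bbr^q,\quad T\subseteq \bbr^k\ \text{open},
\end{equation}
whose coordinate changes are locally of the form $(x,z)\mapsto(x'(x,z),z'(z))$, with all derivatives $\partial_x^ax'$ continuous. Thus $M$ is a foliated space in the sense of \cite{ms88}. A \emph{leafwise metric} $g^F$ is a Riemannian metric on the leaves whose coefficients have continuous $x$-derivatives of all orders. Its scalar curvature is denoted by $k^F$.

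Our first theorem answers Problem \ref{prob} negatively for continuous foliations, even if one is free to change the smooth structure.

\begin{thm}\label{t1}
For every $m\ge7$ there is a closed, connected, smooth, spin manifold $M$ of dimension $m$ such that
\begin{enumerate}
\item[(i)] $M$ is homeomorphic to the unit sphere bundle of a Euclidean vector bundle of rank four over a closed topological manifold; in particular it has a continuous foliation by round $3$-spheres, with $k^F\equiv6$;
\item[(ii)] no smooth manifold homeomorphic to $M$ admits a metric of positive scalar curvature.
\end{enumerate}
\end{thm}

\begin{rem}
The leaves in Theorem \ref{t1} are not asserted to be smooth submanifolds of $M$. For $m\ge8$, the base has a Lipschitz structure by Sullivan \cite{su79}, so the transverse coordinate changes $z'$ can be taken bi-Lipschitz.
\end{rem}

\subsection{The threshold in Zhang's vanishing theorem}
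Next we consider foliations whose leaves are smooth submanifolds of a smooth manifold $M$. We call $F$ \emph{transversally Lipschitz} if it has an atlas in which each $\Psi$ is locally bi-Lipschitz and all $\partial^a_x\Psi$ are locally Lipschitz. We call $F$ \emph{transversally $C^1$} if it has an atlas in which each $\Psi$ is a $C^1$ diffeomorphism onto its image and all $\partial_x^a\Psi$ are $C^1$. In both cases we also write $F\subseteq TM$ for the tangent plane field.

\begin{thm}\label{t2}
Let $q\ge2$, $k\ge6$ and $m=q+k\ge9$. There is a closed spin manifold $M$ of dimension $m$, with a transversally Lipschitz foliation $F$ of rank $q$, such that
\begin{enumerate}
\item[(i)] the plane field $F$ is Lipschitz and differentiable at every point;
\item[(ii)] some smooth Riemannian metric on $M$ satisfies $k^F>0$;
\item[(iii)] $M$ admits no metric of positive scalar curvature.
\end{enumerate}
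If $m\equiv1,2\pmod 8$, one can take $M=(\bbs^q\times\bbs^k)\#\Sigma$ for a homotopy sphere $\Sigma$, with $\alpha(M)\ne0$ and with $F$ smooth outside one leaf.
\end{thm}

The transverse derivatives in these examples exist and are bounded. The next theorem shows that they cannot be made continuous.

\begin{thm}\label{t3}
Let $M$ be a closed spin manifold with a transversally $C^1$ foliation $F$. If $F$ has a leafwise metric with $k^F>0$, then $\alpha(M)=0$.
\end{thm}

\begin{rem}
(1) The construction behind Theorem \ref{t2} takes place in one foliation chart. It applies to every smooth foliation of codimension at least six on a closed spin manifold of dimension $m\equiv1,2\pmod8$, $m\geq 9$. It changes the $\alpha$-invariant and keeps the isometry type of each leaf; see Theorems \ref{css} and \ref{twin}.

(2) By Lawson--Yau \cite{ly74}, a closed manifold with an effective smooth $SU(2)$-action has positive scalar curvature. The case $(q,k)=(3,6)$ of our construction gives a free $SU(2)$-action, generated by Lipschitz vector fields, on a closed spin $9$-manifold with $\alpha\ne0$.
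\end{rem}

\subsection{Leafwise metrics with a jump}
One can instead keep the foliation smooth and weaken the regularity of the metric.

\begin{thm}\label{t4}
Let $N$ be a closed connected manifold of dimension at least five. Then $N\times\bbs^1$ has a smooth foliation of codimension one, and a decomposition $N\times\bbs^1=M_1\cup M_2$ along compact leaves, such that each $M_i$ has a leafwise metric, smooth up to the boundary, with $k^F>0$.
\end{thm}

For $N$ a torus, it follows that the long neck estimate \cite[Thm.~1.2]{cs26} is false for piecewise smooth leafwise metrics; see Remark \ref{neck}.

\subsection{Related work and limitations}
Theorem \ref{t1} uses the factor of two in Rochlin's theorem along an orientation-reversing loop. The same mechanism underlies Kreck's exotic nonorientable $4$-manifolds \cite{kr84}. Here an odd Euler class prevents any change of smooth structure from removing the obstruction. Theorem \ref{t2} combines the diffeomorphisms of Crowley--Schick--Steimle \cite{css18} with the infinite repetition trick of Anderson \cite{an58} and Mather \cite{ma71}. A related failure of the $\alpha$-obstruction, for metrics with point singularities, is due to Cecchini--Frenck--Zeidler \cite{cfz}. The proof of Theorem \ref{t3} follows the strategy of \cite{connes,zhang17}; the additional step is a gluing of local models. Theorem \ref{t4} combines Reeb's spinning construction with Gajer's theorem \cite{ga87}.

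The obstructions violated in Theorems \ref{t1} and \ref{t2} are torsion classes. We do not decide whether the rational obstructions survive for all continuous foliations. We also do not settle Problem \ref{prob} for smooth foliations, or Gromov's long neck conjecture for area non-increasing maps without a spin assumption.

The paper is organized as follows. Section \ref{s2} collects the results we quote. Theorems \ref{t1}, \ref{t2}, \ref{t3} and \ref{t4} are proved in Sections \ref{s3}, \ref{s4}, \ref{s5} and \ref{s6}, which are independent of each other.

\section{Index Obstructions and Smoothing Theory}\label{s2}

\subsection{The $KO$-Obstruction}
We use the following theorem of Rosenberg \cite{ro86}. It is also a special case of \cite[Thm.~1.3]{mwxyz}, since the fundamental group of a closed flat manifold is torsion-free.

\begin{thm}\label{ko}
Let $M$ be a closed connected spin $m$-manifold of positive scalar curvature. Let $f\colon M\to B_0$ be a map to a closed flat manifold that induces an isomorphism of fundamental groups. Then $f_*[M]=0$ in $KO_m(B_0)$.
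\end{thm}

Recall that $\Omega_3^\spin=KO_3(\mathrm{pt})=0$ and that $\alpha\colon\Omega_4^\spin\to KO_4(\mathrm{pt})\cong\bbz$ is an isomorphism.

\subsection{The Kirby--Siebenmann Class}\label{2.2}
A topological manifold $V$ has a class $\ks(V)\in H^4(V;\bbz_2)$, which depends only on its stable tangent microbundle. We need the following facts from \cite{ks77} and \cite[Ch.~9--10]{fq90}.
\begin{enumerate}
\item[(K1)] The class $\ks$ of microbundles is natural, is additive under Whitney sum, and vanishes on vector bundles. A smooth structure near a closed subset $A\subseteq V$ determines a lift $\ks(V,A)\in H^4(V,A;\bbz_2)$ of $\ks(V)$, compatible with excision.
\item[(K2)] A closed topological $7$-manifold with $\ks=0$ has a PL structure, and hence a smooth structure.
\item[(K3)] For closed connected $4$-manifolds, the number $\ks\in\bbz_2$ is additive under connected sum. If $Q$ is a closed spin topological $4$-manifold, then $\langle\ks(Q),[Q]\rangle\equiv\sign(Q)/8\pmod2$. Freedman's closed simply connected manifold $E_8$ is spin and has $\ks\neq0$.
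\item[(K4)] In all dimensions, a map from a compact topological manifold to the Thom space of a vector bundle can be made transverse to the zero section by a homotopy supported near the preimage of the zero section.
\end{enumerate}

\subsection{Families of Diffeomorphisms}\label{2.3}
A \emph{$(q,k)$-family} is a compactly supported diffeomorphism of $\bbr^{q-1}\times\bbr^k$ of the form
\begin{equation}
f(s,y)=(s,f_s(y)).
\end{equation}
It extends to a diffeomorphism of $\bbs^{q+k-1}$. Gluing two discs by this extension gives a homotopy sphere $\Sigma_f$ of dimension $q+k$.

\begin{thm}[{\cite[Thm.~1.1]{css18}}]\label{css}
If $m\ge9$ and $m\equiv1,2\pmod8$, there is an $(m-6,6)$-family $f$ such that $\alpha(\Sigma_f)\ne0$ in $KO_m(\mathrm{pt})=\bbz_2$.
\end{thm}

In \cite{css18} this is phrased in terms of $\pi_{m-7}\mathrm{Diff}(D^6,\partial)$. By counting $k-6$ of the parameters $s$ among the variables $y$, we may view $f$ as an $(m-k,k)$-family for each $6\le k<m$.

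\section{Sphere Bundles without Positive Scalar Curvature}\label{s3}

In this section $m\ge7$ and $k=m-3$. Cohomology has coefficients in $\bbz_2$.

\subsection{Construction}
Let $K$ be the Klein bottle and let $L$ be the orientation line bundle of $K\times\bbt^2$. It is pulled back from a circle, so $w_1(L)^2=0$. Moreover $T(K\times\bbt^2)\cong L\oplus\bbr^3$.

Reglue the bundle $L\oplus\bbr^3$ along the boundary of a $4$-disc by the clutching map of the quaternionic Hopf bundle, and call the result $E'$. A nowhere vanishing section outside the disc extends over the disc with one transverse zero. So $w_4(E')$ generates $H^4(K\times\bbt^2)=\bbz_2$. Define
\begin{equation}
B_0=K\times\bbt^2\times\bbt^{m-7},\qquad B=\big((K\times\bbt^2)\#E_8\big)\times\bbt^{m-7},
\end{equation}
and let $c\colon B\to B_0$ collapse the summand $E_8$. The map $c$ has degree one modulo $2$ and is an isomorphism on fundamental groups. Let $E$ be the pullback of $E'$ to $B$, with a Euclidean metric. By (K3),
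\begin{equation}\label{ksB}
\ks(B)=w_4(E)\ne0 .
\end{equation}
Let $p\colon W\to B$ be the disc bundle of $E$ and set $M=\partial W$. The fibers of $M\to B$ are unit $3$-spheres and the structure group is $O(4)$. They form a continuous foliation with $k^F\equiv6$.

\begin{lemma}\label{l3}
The manifold $W$ is spin and $M$ is smoothable. For every smooth structure on $M$, the class $\ks(W,M)$ is the Thom class $U\in H^4(W,M)$ of $E$.
\end{lemma}
\begin{proof}
In degrees at most two, both $TB$ and $E$ have total Stiefel--Whitney class $1+w_1(L)$, because $E_8$ is spin. Hence $w_1(W)=w_2(W)=0$.

By (K1) and \eqref{ksB}, $\ks(M)$ is the pullback of $w_4(E)$ to the sphere bundle of $E$, which is zero. So $M$ is smoothable for $m=7$ by (K2). For $m>7$ it is the product of this $7$-manifold with a torus.

A smooth structure on $M$ gives one on a collar. The class $\ks(W,M)$ maps to $\ks(W)=p^*\ks(B)$, which is nonzero by \eqref{ksB}. By the Thom isomorphism, $U$ is the only nonzero element of $H^4(W,M)$.
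\end{proof}

\subsection{Proof of Theorem \ref{t1}}
It remains to prove (ii). Suppose that some smooth structure on $M$ carries a metric of positive scalar curvature. Give $M$ the spin structure induced by one on $W$.

\textbf{Step 1:} Choose an embedded orientation-reversing circle $\gamma\subseteq B_0$. Its normal bundle is the sum of the M\"obius bundle and $\bbr^{k-2}$, so its Thom space is
\begin{equation}
P\simeq\bbs^{k-1}\cup_2e^k .
\end{equation}
Let $\kappa\colon B_0\to P$ be the collapse map, and set $\varphi=\kappa\circ c\circ p\colon W\to P$. If $u$ generates $H^k(P)$, then $\kappa^*u$ generates $H^k(B_0)$. Therefore
\begin{equation}\label{one}
\langle U\cup\varphi^*u,[W,M]\rangle=\langle c^*\kappa^*u,[B]\rangle=1 .
\end{equation}

Since $m-k=3$, the exact sequence of the two cells of $P$ gives
\begin{equation}\label{iso}
\widetilde\Omega_m^\spin(P)\cong\Omega_4^\spin\otimes\bbz_2\xrightarrow{\ \cong\ }KO_4(\mathrm{pt})\otimes\bbz_2\cong\widetilde{KO}_m(P).
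\end{equation}
The map $c\circ p\colon M\to B_0$ is an isomorphism on fundamental groups and $B_0$ is flat. By Theorem \ref{ko} and \eqref{iso}, the reduced bordism class of $(M,\varphi|_M)$ vanishes. So there is a smooth spin bordism $W_1$ over $P$ from $(M,\varphi|_M)$ to a manifold that is mapped to the base point.

The union $V=W\cup_MW_1$ is a compact spin topological manifold of dimension $m+1$, with a map $\varphi\colon V\to P$ that sends $\partial V$ to the base point. As $W_1$ is smooth, $\ks(V)$ is the image of $\ks(W,M)$ under $H^4(W,M)\cong H^4(V,W_1)\to H^4(V)$. Lemma \ref{l3} and \eqref{one} yield
\begin{equation}\label{two}
\langle\ks(V)\cup\varphi^*u,[V,\partial V]\rangle=1 .
\end{equation}

\textbf{Step 2:} By (K4), we may assume that $\varphi$ is transverse to $\gamma$, and that its restriction to the closed $5$-manifold $Y=\varphi^{-1}(\gamma)$ is transverse to a point $b\in\gamma$. Then $Q=\varphi^{-1}(b)$ is a closed $4$-manifold with trivial normal bundle in $V$, and it is Poincar\'e dual to $\varphi^*u$. Hence $Q$ is spin and $\ks(Q)=\ks(V)|_Q$. By \eqref{two} and (K3),
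\begin{equation}\label{eight}
\sign(Q)\equiv8\pmod{16}.
\end{equation}

Now cut $\gamma$ at $b$, and cut $Y$ along $Q$. Over the resulting interval the normal bundle of $\gamma$ is trivial, and a trivialization orients the cut manifold $Y_0$, since $V$ is oriented. The trivializations at the two ends differ by a reflection. So the two copies of $Q$ in $\partial Y_0$ have the same boundary orientation. It follows that $2\sign(Q)=0$, which contradicts \eqref{eight}. \qed

\section{Transversally Lipschitz Foliations}\label{s4}

\subsection{An Isotopy with Lipschitz Velocity}
Let $f$ be a $(q,k)$-family. We write $x=(t,s)\in\bbr\times\bbr^{q-1}$. The Alexander trick joins $f_s$ to the identity through homeomorphisms, but its velocity field is in general not uniformly Lipschitz. We use infinite repetition instead.

Let $I(y)=y/|y|^2$ be the inversion of $\bbr^k\setminus\{0\}$, and let $D$ be the open unit ball centered at $2e_1$. Conjugating $f$ by dilations and a translation does not change $\Sigma_f$. So we may assume that $f$ has compact support in $\{|s|<1\}\times I(D)$.

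\begin{lemma}\label{swindle}
There is a family of homeomorphisms $h_x$ of $\bbr^k$, $x\in\bbr^q$, with the following properties.
\begin{enumerate}
\item[(i)] $h_x(y)=y$ if $t\le\frac13$, if $|s|\ge1$, or if $|y|>1$; and $h_x=f_s$ if $t\ge\frac23$.
\item[(ii)] $h_x(0)=0$, and $h_x^{\pm1}(y)$ is smooth in $(x,y)$ for $y\ne0$.
\item[(iii)] For each multi-index $a$ there is $C_a$ such that, for $y\neq0$,
\begin{equation}\label{est}
\big|\partial_x^a\big(h_x^{\pm1}(y)-y\big)\big|\le C_a|y|^2,\qquad \big|D_y\partial_x^ah_x^{\pm1}(y)\big|\le C_a .
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
The diffeomorphism $\tilde f_s=I\circ f_s\circ I$ is supported in $D$. Let $T_r(y)=y+2re_1$. The balls $T_j(D)$, $j=0,1,2,\dots$, are disjoint, so
\begin{equation}
g_s=\prod_{j\ge0}T_j\circ\tilde f_s\circ T_{-j}
\end{equation}
is a diffeomorphism of $\bbr^k$. It satisfies
\begin{equation}\label{rep}
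g_s=\tilde f_s\circ(T_1\circ g_s\circ T_{-1}).
\end{equation}
Choose a smooth $\chi\colon\bbr\to[0,1]$ with $\chi=0$ on $(-\infty,\frac13]$ and $\chi=1$ on $[\frac23,\infty)$. Define
\begin{equation}
\tilde h_x=g_s\circ T_{\chi(t)}\circ g_s^{-1}\circ T_{-\chi(t)} .
\end{equation}
Then $\tilde h_x=\id$ if $t\le\frac13$ or $|s|\ge1$, and $\tilde h_x=\tilde f_s$ if $t\ge\frac23$, by \eqref{rep}. It is supported in the closed $1$-neighborhood $S$ of the ray $[2,\infty)e_1$, and $S\subseteq\{|y|\ge1\}$. Since $g_s$ consists of translates of one compactly supported map, $\tilde h^{\pm1}_x(y)-y$ is bounded together with all its derivatives in $(x,y)$.

Set $h_x=I\circ\tilde h_x\circ I$ away from the origin and $h_x(0)=0$. Then (i) and (ii) hold. To prove \eqref{est}, we may assume that $v=I(y)$ lies in $S$. Then $v'=\tilde h_x(v)$ also lies in $S$ and $|v'-v|\le C$. So $|v'|$ is comparable to $|v|=|y|^{-1}\ge1$, and
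\[
|h_x(y)-y|=\frac{|v'-v|}{|v'|\,|v|}\le C|y|^2 .
\]
Moreover $|D^rI(v')|\le C_r|y|^{r+1}$ and $|DI(y)|=|y|^{-2}$, so $D_yh_x$ is bounded. For $a\ne0$, the derivative $\partial_x^ah_x(y)$ is a finite sum of terms
\[
D^rI(v')\big[\partial_x^{a_1}\tilde h_x(v),\dots,\partial_x^{a_r}\tilde h_x(v)\big],\qquad r\ge1,\quad a_i\neq0 .
\]
Each term is $O(|y|^2)$, and so is its derivative in $v$. Its derivative in $y$ is therefore bounded. The same argument applies to $h_x^{-1}$. In particular $h_x^{\pm1}$ is continuous at the origin.
\end{proof}

\subsection{Changing the Smooth Structure}

\begin{thm}\label{twin}
Let $F_0$ be a smooth foliation of rank $q$ and codimension $k$ on a closed, connected, oriented manifold $M_0$, and let $f$ be a $(q,k)$-family. For one of the orientations of $\Sigma_f$, there is a bi-Lipschitz homeomorphism
\[
H\colon M_0\to M_0\#\Sigma_f
\]
that is a diffeomorphism outside a compact subset of one leaf and restricts to a smooth immersion on each leaf. The image of $F_0$ is a transversally Lipschitz foliation, whose plane field is Lipschitz and everywhere differentiable.
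\end{thm}

\begin{proof}
Identify a smooth foliation chart of $M_0$ with $\bbr^q\times\bbr^k$. Cut it along $\{t=1\}$, and reglue by identifying $(1^-,s,f_s(y))$ with $(1^+,s,y)$. Since $f$ has compact support, this changes $M_0$ only inside a ball, and the resulting smooth manifold $M$ is $M_0\#\Sigma_f$.

Define $H\colon M_0\to M$ by
\begin{equation}\label{H}
H(x,y)=(x,h_x(y))\quad\text{for }0\le t<1
\end{equation}
in the chart, and by the identity elsewhere. By Lemma \ref{swindle}\,(i), $H$ is a diffeomorphism across $\{t=1\}$. By (i) and (ii), it is a diffeomorphism outside
\[
Z=\{\tfrac13\le t\le\tfrac23,\ |s|\le1,\ y=0\}.
\]
Near $Z$ we use \eqref{H} as a foliation chart of $M$. By \eqref{est}, all $\partial_x^ah_x^{\pm1}(y)$ are continuous and have bounded first derivatives on $\{y\ne0\}$. Hence they are Lipschitz. So $H$ is bi-Lipschitz and the image foliation is transversally Lipschitz. Its plane field is spanned near $Z$ by
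\[
\partial_{x_i}+(\partial_{x_i}h_x)\big(h_x^{-1}(y)\big)\cdot\partial_y,\qquad1\le i\le q .
\]
The coefficients are Lipschitz and are smooth for $y\ne0$. They are $O(|y|^2)$, and hence differentiable along $\{y=0\}$ as well.
\end{proof}

\subsection{Proof of Theorem \ref{t2}}
\textbf{Case 1: $m\equiv1,2\pmod8$.} Apply Theorem \ref{twin} to $M_0=\bbs^q\times\bbs^k$, foliated by the first factor, using a product chart and the family $f$ of Theorem \ref{css}. Then
\[
\alpha(M)=\alpha(\bbs^q\times\bbs^k)+\alpha(\Sigma_f)\ne0,
\]
so (iii) holds by \cite{hi74}. Both the regluing and $H$ preserve the coordinate $x$. So the projection to $\bbs^q$ defines a smooth map $p\colon M\to\bbs^q$ that is a diffeomorphism on each leaf.

Let $g_0$ be the round metric on $\bbs^q$ and let $g_1$ be any smooth metric on $M$. In a finite atlas of relatively compact foliation charts, the coefficients of $g_1|_F$ have bounded $x$-derivatives of each order. Hence the leafwise scalar curvature of $p^*g_0+\varepsilon g_1$ converges uniformly to $q(q-1)$ as $\varepsilon\to0$. This gives (ii).

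\textbf{Case 2: general $m\ge9$.} Take $(q_0,k_0)=(2,7)$ if $k\ge7$, and $(q_0,k_0)=(3,6)$ if $k=6$. Then $q_0\le q$ and $k_0\le k$. Let $M_1$ be the simply connected $9$-manifold given by Case 1 for $(q_0,k_0)$. Set $M=M_1\times\bbt^{m-9}$, and multiply the leaves by $q-q_0$ of the circles. Properties (i) and (ii) persist. The class of $M$ in $KO_m(\bbt^{m-9})$ has the component $\alpha(M_1)\ne0$ on the top cell, so (iii) follows from Theorem \ref{ko}. \qed

\section{Transversally $C^1$ Foliations}\label{s5}

We now assume the hypotheses of Theorem \ref{t3}, with $k^F\ge\sigma>0$. For $k=0$ the statement is the theorem of Lichnerowicz and Hitchin, so let $k\ge1$. The lift of $F$ to the Connes fibration is now only continuous, and the metrics of \cite{zhang17} are not smooth. We replace them by metrics glued from local models.

\subsection{Connes Fibration and Local Models}
Choose a smooth subbundle $N\subseteq TM$ complementary to $F$. Let $X$ be the product of eight copies of the space of Euclidean metrics on $\bbr^k$, with its standard $GL(k,\bbr)$-invariant metric $g_X$. It is a simply connected symmetric space of nonpositive curvature. Let $\pi\colon\calm\to M$ be the smooth $X$-bundle associated with $N$. Its vertical tangent bundle $\mathcal V$ carries the metric $g_X$. Being a sum of eight isomorphic bundles, $\mathcal V$ is spin and has rank divisible by eight.

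A smooth metric on $N$ gives a section $\iota\colon M\to\calm$. Using the exponential maps of the fibers, define
\begin{equation}
\eta(v)=\exp_v^{-1}\big(\iota(\pi(v))\big)\in\mathcal V_v,\qquad\rho=|\eta|,\qquad\calm_R=\{\rho\le R\}.
\end{equation}

Fix a smooth metric on $M$, a smooth connection on $N$, and finitely many foliation charts. All points $(x,z)$ below range over fixed compact subsets of the chart domains. For a chart $\Psi$, let $e(x,z)\colon\bbr^k\to N_{\Psi(x,z)}$ be the projection of $\partial_z\Psi(x,z)$ to $N$ along $F$. It is an isomorphism, and all its $x$-derivatives are continuous in $(x,z)$. For a fixed $z$ and for $\delta>0$, define
\begin{equation}
\Theta_z(x,w)=\exp_{\Psi(x,z)}\big(\delta\,e(x,z)w\big),\qquad w\in\bbr^k .
\end{equation}
For bounded $w$ and small $\delta$ this is a \emph{smooth} chart of $M$. Parallel transport of $e(x,z)$ along the defining geodesics trivializes $N$ over this chart. We obtain coordinates $(x,w,h)$ on $\calm$, where $h=(h_1,\dots,h_8)\in X$.

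Given $R\ge1$, the \emph{model metric} in these coordinates is
\begin{equation}\label{model}
g^F_{ij}(x,z)\,\di x^i\di x^j+h_1(\di w,\di w)+R^2g_X .
\end{equation}
The \emph{model connection} on $\mathcal V=TX$ is the pullback of the Levi-Civita connection of $X$. The last two terms of \eqref{model} form a homogeneous metric on $\bbr^k\times X$, which after rescaling $w$ is $R^2$ times a fixed metric. So the scalar curvature of \eqref{model} is
\begin{equation}\label{scal}
k^F(\Psi(x,z))+c_kR^{-2}
\end{equation}
for a constant $c_k$. The model connection has curvature $O(R^{-2})$.

\begin{lemma}\label{trans}
Fix $R$ and a bound for $|w|$. On the overlap of two such charts inside $\calm_R$, the coordinate change has derivatives of each order bounded independently of small $\delta$. The two model metrics, and the two model connections, differ by $o(1)$ in every $C^l$ norm as $\delta\to0$, uniformly over all pairs of charts.
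\end{lemma}

\begin{proof}
First compare the charts associated with the same plaque in two foliation charts. Differentiating $\Psi(x,z)=\Psi'(x'(x,z),z'(z))$ in $z$ gives $e=e'A$, where $A=Dz'(z)$ is locally independent of $x$. The coordinate change is exactly
\[
(x,w,h)\mapsto(x'(x,z),Aw,A_*h).
\]
It preserves the model metric and the model connection.

Next compare $\Theta_z$ and $\Theta_{z+\delta b}$ in one foliation chart, where $b$ is bounded. Since all $\partial^a_x\Psi$ are $C^1$, we have in smooth local coordinates of $M$ that
\begin{equation}\label{taylor}
\Theta_{z+\delta b}(x,w)=\Psi(x,z)+\delta\big(\partial_z\Psi(x,z)b+e(x,z)w\big)+o(\delta),
\end{equation}
uniformly and with all derivatives in $(x,w)$. The map $(x,v)\mapsto\exp_{\Psi(x,z)}(e(x,z)v)$ has a local inverse near $v=0$ with uniformly bounded derivatives of each order. Its differential at $v=0$ sends $\bbr^q$ onto $F$ and equals $e$ on $\bbr^k$. Also $\partial_z\Psi\,b\equiv eb$ modulo $F$. Applying the inverse to \eqref{taylor} and dividing the second component by $\delta$, we obtain
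\[
\Theta_z^{-1}\circ\Theta_{z+\delta b}(x,w)=(x,w+b)+o(1)
\]
with all derivatives. In the same norms, the two trivializations of $N$ differ by $o(1)$, and so do $g^F_{ij}(\cdot,z)$ and $g^F_{ij}(\cdot,z+\delta b)$. Translations in $w$ preserve the models, so the assertion holds in this case.

Finally, if two arbitrary charts overlap, then near the overlap their central plaques are at distance $O(\delta)$. Since the foliation charts are bi-Lipschitz, the coordinate change is locally a composition of the two types just considered.
\end{proof}

\begin{prop}\label{glue}
There is $C>0$ such that, for every $R\ge1$, there are a smooth metric $g$ on $\calm$ and a smooth Euclidean connection $\nabla$ on $\mathcal V$ whose scalar curvature $k_g$ and curvature $R^{\mathcal V}$ satisfy
\begin{equation}\label{bounds}
k_g\ge\sigma-\frac C{R^2},\qquad|R^{\mathcal V}|\le\frac C{R^2},\qquad|\nabla\eta|\le C\qquad\text{on }\calm_R .
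\end{equation}
\end{prop}

\begin{proof}
Choose compact sets $O_0\times T_0$ in the chart domains $O\times T$ whose images cover $M$. Take nonnegative functions $\phi\in C_c^\infty(O)$ and $\psi\in C_c^\infty(\bbr^k)$ with $\phi=1$ near $O_0$ and $\psi=1$ on $\{|w|\le k+1\}$. Consider the charts $\Theta_z$ for all $z\in\delta\bbz^k$ within distance $k\delta$ of $T_0$, and the function $\phi(x)\psi(w)$ in each of them.

By \eqref{taylor}, for small $\delta$ every point of $M$ lies where one of these functions equals $1$. The number of supports through a point is bounded independently of $\delta$, as the foliation charts are bi-Lipschitz. Dividing by the sum gives a partition of unity on $M$. By Lemma \ref{trans}, its derivatives in any of the coordinates $(x,w)$ are bounded independently of $\delta$.

Use this partition to glue the model metrics and the model connections. By Lemma \ref{trans}, on $\calm_R$ the glued data differ from the model data by $o(1)$ in $C^2$, in each chart. So it suffices to check \eqref{bounds} for the models, in the limit $\delta\to0$.

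The first two bounds were noted at \eqref{scal}. For the third, the section $\iota$ converges smoothly in the chart to a map $h_0(x)\in X$ that is independent of $w$, and $|\di h_0|$ is bounded independently of $R$. Thus $\eta$ converges to $\exp_h^{-1}(h_0(x))$. Since $\exp_h^{-1}$ is $1$-Lipschitz, the derivative of this section in $x$ is bounded by $|\di h_0|$. Since $X$ has bounded curvature, Hessian comparison bounds its covariant derivative in $h$ by $C(1+\rho)$ with respect to $g_X$. With respect to $R^2g_X$ the bound is $C(1+\rho)/R\le2C$.
\end{proof}

\subsection{Proof of Theorem \ref{t3}}
\textbf{Step 1:} The spin structures of $TM$ and $\mathcal V$ give one on $\calm_R$, and hence on its double $\widetilde\calm_R$. Let $\xi=\xi_+\oplus\xi_-$ be the real spinor bundle of $\mathcal V$, with odd symmetric Clifford action $\widehat c$ satisfying $\widehat c(v)^2=|v|^2$. Set
\[
U=R^{-1}\widehat c(\eta),\qquad\text{so that}\quad U^2=\rho^2/R^2 .
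\]
Along $\partial\calm_R$ the map $U$ identifies $\xi_+$ with $\xi_-$. Extend both bundles over the second half of the double by a copy of $\xi_-$, and extend $U$ there as an invertible odd symmetric endomorphism. Extend the metric and connection of Proposition \ref{glue} smoothly in any way.

The section $\eta$ vanishes transversally, exactly along $\iota(M)$. So $\xi_+-\xi_-$ is the image in $KO(\widetilde\calm_R)$ of the Thom class of the normal bundle of $\iota(M)$. Let $D$ be the Clifford-linear Dirac operator on $\widetilde\calm_R$ twisted by the graded bundle $\xi$. By the real index theorem \cite[III.16]{lm89}, its index corresponds to $\pm\alpha(M)$ under Bott periodicity. The same holds for $D+\lambda U$ for every smooth function $\lambda$, where $U$ acts through the graded tensor product.

\textbf{Step 2:} Given $\Lambda\ge1$, choose a smooth $\mu\colon[0,R]\to[\Lambda^{-1},1]$ with
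\[
\mu=1\text{ on }[0,R/2],\qquad\mu=\Lambda^{-1}\text{ near }R,\qquad|\mu'|\le3/R .
\]
Set $\lambda=1/\mu(\rho)$ on $\calm_R$ and $\lambda=\Lambda$ elsewhere. By \eqref{bounds} we have $|\di\rho|\le C$, and hence $|\nabla(\lambda U)|\le4C\lambda^2/R$ on $\calm_R$. The Lichnerowicz formula gives $(D+\lambda U)^2=\nabla^*\nabla+\mathcal Q$, where
\begin{equation}\label{Q}
\mathcal Q\ge\frac\sigma4-\frac{C'}{R^2}-\frac{C'\lambda^2}{R}+\frac{\lambda^2\rho^2}{R^2}\qquad\text{on }\calm_R,
\end{equation}
with $C'$ independent of $R$ and $\Lambda$.

For $\rho\le R/2$ we have $\lambda=1$. For $\rho\ge R/2$ the last term of \eqref{Q} is at least $\lambda^2/4$. So we can fix $R$ such that $\mathcal Q>0$ on $\calm_R$ for every $\Lambda$. On the rest of the double we have $\mathcal Q\ge c\Lambda^2-C''\Lambda-C''$, with $c,C''>0$ independent of $\Lambda$. Thus $D+\lambda U$ is invertible for large $\Lambda$, and $\alpha(M)=0$. \qed

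\section{Discontinuous Metrics and Long Necks}\label{s6}

\begin{proof}[Proof of Theorem \ref{t4}]
Let $n=\dim N\ge5$. A handle decomposition, ordered by index, gives $N=W_1\cup_\Sigma W_2$, where $W_1$ is the union of the handles of index at most $2$. Read from the other end, $W_2$ consists of handles of index at most $n-3$. All these handles have codimension at least three. By Gajer's theorem \cite{ga87}, each $W_i$ has a metric $g_i$ of positive scalar curvature that is a product near $\Sigma$. After rescaling, $g_i=\di r^2+\gamma_i$ on a collar $[0,1)\times\Sigma$.

Choose a smooth $a\colon[0,1)\to[0,1]$ that vanishes to infinite order at $0$, is positive on $(0,1)$, and equals $1$ on $[\frac12,1)$. On $M_i=W_i\times\bbs^1$, let $F=TW_i$ outside the collar, and let $F$ be spanned in the collar by $T\Sigma$ and
\[
Y=a(r)\,\partial_r+(1-a(r))\,\partial_\theta .
\]
This plane field is integrable and is tangent to $\Sigma\times\bbs^1$ to infinite order. So the two pieces form a smooth foliation of $N\times\bbs^1$.

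Give $F|_{M_i}$ the metric $g_i$ outside the collar. In the collar, use $\gamma_i$ on $T\Sigma$ and declare $Y$ to be a unit vector orthogonal to $T\Sigma$. There each leaf is locally isometric to $\bbr\times(\Sigma,\gamma_i)$. Hence $k^F>0$ on $M_i$.
\end{proof}

\begin{rem}\label{neck}
Take $N=\bbt^q$ with $q\ge5$, and use the metric of $M_1$ on the common boundary. After rescaling, we get a piecewise smooth leafwise metric on $\bbt^{q+1}$ with $k^F>q(q-1)$, which dominates the restriction of a flat metric. A sufficiently large finite cover has a map $\Phi$ of degree one to $\bbs^{q+1}$ that is $1$-Lipschitz along the leaves and constant outside a ball of fixed radius. Remove a small open ball far from this one. On the resulting manifold $M$, the hypotheses of \cite[Thm.~1.2]{cs26} hold with $L=\supp(\di\Phi)$, except for the continuity of $g^F$ across finitely many compact leaves of the cover. Yet $\dist_F(\supp(\di\Phi),\partial M)$ can be made arbitrarily large, whereas that theorem bounds it by $\pi/q$ for smooth metrics.
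\end{rem}

\end{document}
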